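\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Test}{\operatorname{Test}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\title{Faster Univariate Ideal Membership Parameterized by Degree and Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I=\ideal{p_1(x_1),\ldots,p_n(x_n)}$ be a univariate ideal, and let $f$ be given by an arithmetic circuit. Arvind, Chatterjee, Datta and Mukhopadhyay gave parameterized algorithms for deciding whether $f\in I$. We improve them as follows.
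\begin{itemize}
\item Suppose $f$ has degree $k$ and integer coefficients of polynomial bit length. For \emph{every} univariate ideal over $\Q$, membership can be decided in randomized time $O^*(2.6^k)$, and in time $O^*(3.39^k)$ with polynomial space. The earlier bounds were $O^*(4.08^k)$ for ideals generated by powers of variables and $O^*(4.075^k)$ for $\ideal{x_1^2,\ldots,x_n^2}$.
\item These algorithms use commutative algebras that contain infinitely many square-zero elements, any $k$ of which have a nonzero product. In characteristic two, dimension $2^k$ suffices for this. We prove that over $\C$ the dimension must be $\Omega((1+\sqrt2)^k)$.
\item Suppose $f$ has degree $d$ and rank $r$. The remainder $f\bmod I$ can be evaluated with $O^*\big(\binom{d+r}{r}\big)$ field operations, and the exponent $r$ is optimal in the black-box model. Membership can be decided deterministically with $O^*\big(\binom{d+r}{r}^3\big)$ operations.
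\end{itemize}
\end{abstract}

\section{Introduction}

Write $\F[X]$ for the polynomial ring in $X=\{x_1,\ldots,x_n\}$ over a field $\F$. An ideal is \emph{univariate} if it has the form $I=\ideal{p_1(x_1),\ldots,p_n(x_n)}$. Such ideals underlie Alon's Combinatorial Nullstellensatz~\cite{Alo99}. Arvind, Chatterjee, Datta and Mukhopadhyay~\cite{ACDM18} studied the parameterized complexity of testing whether a polynomial $f$, given by a circuit, belongs to $I$.

With $k=\deg f$ as the parameter, they obtained a randomized $O^*(4.08^k)$-time, polynomial-space algorithm for integer circuits and $I=\ideal{x_1^{e_1},\ldots,x_n^{e_n}}$.\footnote{The notation $O^*$ hides factors polynomial in the input length. The journal version of~\cite{ACDM18} states the bound $O^*((2\eu)^k)$.} They also posed the question of fixed-parameter tractability for arbitrary univariate generators.

The case $I=\ideal{x_1^2,\ldots,x_n^2}$ is \emph{multilinear monomial detection}. It can be solved in time $O^*(2^k)$ for monotone circuits and in characteristic two~\cite{Kou08,Wil09,KW16}. Recent work reaches base $2$ for deterministic and approximate-counting problems on paths as well~\cite{Ned25,Koa26,PSZX26}. None of this covers integer circuits in which monomials cancel. For those, Brand, Dell and Husfeldt~\cite{BDH18} gave an $O^*(4.32^k)$ algorithm, and the best bound we know of is Pratt's $O^*(4.075^k)$~\cite{Pra19}. Brand and Pratt~\cite{BP20} obtained $O^*(2.619^k)$ for \emph{skew} circuits, in which every product has a variable or a constant as one factor.

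\subsection{Our Results}

Throughout, $\gamma=3\sqrt3/2=2.598\ldots$. Our main result lowers the base to $\gamma+\varepsilon$ and lifts the restriction on the generators.

\begin{theorem}\label{thm:main}
Fix $0<\varepsilon\le 1/2$. The input consists of a circuit over $\Z$ computing a polynomial $f$ of degree at most $k$, nonconstant polynomials $p_i\in\Z[x_i]$, and a bound $L$ on the bit length of the coefficients of $f$. The numbers $k$ and $L$ are in unary, and $\sigma$ is the input length. There is a randomized algorithm that decides whether $f\in\ideal{p_1,\ldots,p_n}\subseteq\Q[X]$ in time
\[
O\big((\gamma+\varepsilon)^k\,\sigma^{O(\log(1/\varepsilon))}\big),
\]
and in particular in time $O^*(2.6^k)$. It never errs when $f$ is in the ideal. If all roots of the $p_i$ are rational, for example if $p_i=x_i^{e_i}$, then the bound $L$ is not needed.
\end{theorem}

The idea is as follows. Expanding $f$ around a random common zero of the $p_i$ reduces the problem to ideals generated by powers of variables. For these we evaluate $f$ in a commutative algebra of dimension about $\gamma^k$, built from the Hankel determinant as in~\cite{Pra19,BP20}. No sufficiently fast multiplication is known in this algebra, which is why Brand and Pratt treat only skew circuits. We arrange the evaluation so that one factor of every product has degree at most $\delta k$, for a small constant $\delta$. Such products cost little more than the dimension.

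The rearrangement is the classical depth-reduction recursion~\cite{Hya79,VSBR83}, stopped after a constant number of levels. Paying a larger polynomial factor for a smaller base in this way goes back to the $k$-Tree algorithm of Fomin et al.~\cite{FLPS16}; see also~\cite{PSZX26,KK26}.

Theorem~\ref{thm:main} uses exponential space. The next theorem improves the earlier time bounds while keeping the space polynomial.

\begin{theorem}\label{thm:space}
The problem of Theorem~\ref{thm:main} can be solved, with the same guarantees, in time $O^*(3.39^k)$ and polynomial space.
\end{theorem}

Here we use Jelisiejew's theorem~\cite{Jel14} that a certain algebra of dimension $12$ is a limit of $12$ distinct points. It allows us to replace arithmetic in the algebra by evaluations of $f$.

The natural target is $O^*(2^k)$, and we do not reach it. In characteristic two that bound comes from the exterior algebra, which is then commutative and has dimension $2^k$. We show that characteristic zero has no such algebra. Define the Pell numbers by $P_0=1$, $P_1=2$ and $P_k=2P_{k-1}+P_{k-2}$, so that $P_k\ge\frac45(1+\sqrt2)^k$.

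\begin{theorem}\label{thm:lower}
Let $A$ be a commutative $\C$-algebra containing elements $a_1,\ldots,a_n$ with $a_i^2=0$, such that the product of any $k$ of them with distinct indices is nonzero. If $n\ge k2^{P_k}$, then $\dim A\ge P_k$.
\end{theorem}

Brand and Pratt~\cite[Question 1]{BP20} ask for the least dimension $B(k,n)$ of the space of partial derivatives of a positive combination of all multilinear monomials of degree $k$. They note that $2^k\le B(k,n)<2.619^k$. Apply Theorem~\ref{thm:lower} to the algebra of differential operators acting on such a polynomial. It gives $B(k,n)=\Omega(2.414^k)$ for large $n$.

\begin{remark}
Theorem~\ref{thm:lower} limits algebras whose dimension is independent of $n$. It does not cover algorithms that first hash the variables into few classes, and it is not a lower bound on running time. Whether time $O^*(2^k)$ is achievable remains open.
\end{remark}

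Finally, we consider polynomials of \emph{rank} $r$, that is, polynomials in $r$ linear forms. Arvind et al.\ evaluate $f\bmod I$ at a point in time $d^{O(r)}\poly(n)$, and deduce a randomized membership test. Their result generalizes Barvinok's algorithm for low rank permanents~\cite{Bar96}. An elementary argument determines the exponent for evaluation and removes the randomness from the test.

\begin{theorem}\label{thm:rank}
Let $\F$ be any field, let $\ell_1,\ldots,\ell_r$ be given linear forms, and let $f\in\F[\ell_1,\ldots,\ell_r]$ have degree at most $d$. Let $I$ be a univariate ideal and put $N=\binom{d+r}{r}$. After $N$ evaluations of $f$, we can deterministically
\begin{enumerate}
\item evaluate $f\bmod I$ at a given point with $N\cdot\poly(n,d,r)$ field operations, and
\item decide whether $f\in I$ with $N^3\cdot\poly(n,d,r)$ field operations.
\end{enumerate}
Over an infinite field, every deterministic black-box algorithm for either task needs at least $(d/2r)^r$ evaluations.
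\end{theorem}

\subsubsection*{Organization}
Section~\ref{sec:prelim} collects background. Theorems~\ref{thm:main} and~\ref{thm:space} are proved in Section~\ref{sec:degree}, Theorem~\ref{thm:lower} in Section~\ref{sec:lower}, and Theorem~\ref{thm:rank} in Section~\ref{sec:rank}. The bit complexity of computing with the roots of the $p_i$ is treated in Appendix~\ref{app:bits}.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Basics of Ideal Membership}
Division by the generators gives a unique remainder $f\bmod I$ whose degree in each $x_i$ is less than $\deg p_i$. The remainder is zero exactly when $f\in I$, and division never increases the total degree. Hence, when $\deg f\le k$, a generator of degree greater than $k$ can be replaced by $x_i^{k+1}$ without changing the remainder. We therefore assume $\deg p_i\le k+1$.

Let $a\in\C^n$ be a common zero of the generators, and let $\mu_i=\mu_i(a)$ be the multiplicity of $a_i$ as a root of $p_i$. A monomial $y^\beta$ is \emph{alive for $f$ at $a$} if $\beta_i<\mu_i$ for all $i$ and $y^\beta$ has a nonzero coefficient in $f(a+y)$. Since $y_i^{\mu_i}$ divides $p_i(a_i+y_i)$, the alive monomials depend only on $f\bmod I$. In particular, there are none when $f\in I$.

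\subsubsection*{Arithmetic Circuits}
A circuit over a commutative ring $R$ is \emph{homogeneous} if its gates carry positive degrees as follows. Leaves are variables and have degree one. A sum gate is an $R$-linear combination of at most two gates of its own degree. A product gate multiplies two gates and adds their degrees.

\begin{fact}[\cite{Str73}]\label{fact:hom}
From a circuit of size $s$ over $R$ and an integer $j\ge1$, one can construct a homogeneous circuit of size $O(sj^2)$ for the degree-$j$ part of its output, using polynomially many ring operations.
\end{fact}

We also use the Schwartz--Zippel lemma~\cite{Sch80,Zip79}. A nonzero complex polynomial of degree $D$ is nonzero with probability at least $1/2$ when its variables are drawn independently and uniformly from $[2D]=\{1,\ldots,2D\}$.

\subsubsection*{On Roots of Univariate Polynomials}
The complex roots of an integer polynomial have absolute value at most one plus its largest absolute coefficient. They can be approximated to $T$ bits, together with their multiplicities, in time polynomial in $T$ and the input length. To do so, compute the squarefree factorization and apply a root finder such as~\cite{Pan02}. Rational roots can be found exactly in polynomial time.

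\section{Ideal Membership Parameterized by the Degree}\label{sec:degree}

We first describe the algebra and reduce membership to a single linear test. The two theorems then follow from two ways of computing that test.

\subsection{The Hankel Algebra}

Fix $t\ge1$. Take indeterminates $u_0,\ldots,u_{2t-2}$ and put $u(z)=\sum_i u_iz^i$. The products $u(z_1)\cdots u(z_j)$ with $z_i\in\Q$ span the forms of degree $j$. Define a linear functional $\Delta$ on forms of degree $t$ by
\[
\Delta\big(u(z_1)\cdots u(z_t)\big)=\prod_{i<l}(z_i-z_l)^2 .
\]
This is well defined because the right side is symmetric and has degree $2t-2$ in each $z_i$. Let $J$ be the ideal spanned by all forms of degree greater than $t$, and by the forms $q$ of degree $j\le t$ such that $\Delta(qq')=0$ for every form $q'$ of degree $t-j$. Put $H_t=\Q[u_0,\ldots,u_{2t-2}]/J$.

This is the apolar algebra of the generic $t\times t$ Hankel determinant. The estimate below is essentially in~\cite{Pra19,BP20}, and we include a short proof.

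\begin{lemma}\label{lem:hankel}
In $H_t$ we have $u(z)^2=0$, and $u(z_1)\cdots u(z_j)\ne0$ whenever $j\le t$ and the $z_i$ are distinct. Moreover, $\dim H_t\le8\gamma^t$. The algebra $H_3$ is local and Gorenstein, with Hilbert function $(1,5,5,1)$.
\end{lemma}

\begin{proof}
The first two claims hold because $\prod_{i<l}(z_i-z_l)^2$ vanishes exactly when two arguments coincide.

Let $h_j$ be the dimension of the degree-$j$ part. By construction, $\Delta$ pairs degrees $j$ and $t-j$ perfectly. So $H_t$ is Gorenstein and $h_j=h_{t-j}$. The map $q\mapsto\Delta(u(z_1)\cdots u(z_j)\,q)$ embeds the degree-$(t-j)$ part in $\Q[z_1,\ldots,z_j]$. It sends $u(w_1)\cdots u(w_{t-j})$ to
\begin{equation}\label{eq:image}
\prod_{i<l}(w_i-w_l)^2\cdot\prod_{i<l}(z_i-z_l)^2\cdot\prod_{i,l}(z_i-w_l)^2 .
\end{equation}
The last factor is symmetric in the $z_i$ and has degree at most $2(t-j)$ in each. Such polynomials form a space of dimension $\binom{2t-j}{j}$. Using $\binom{m}{j}2^{-j}\le(3/2)^m$, we get
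\[
h_j\le\binom{2t-j}{j}\le(9/4)^t(4/3)^j .
\]
Summing the geometric series over $j\le t/2$ and doubling gives $\dim H_t\le8(9/4)^t(4/3)^{t/2}=8\gamma^t$.

For $t=3$ and $j=1$, the polynomials~\eqref{eq:image} span all polynomials of degree at most four. Indeed, letting $w_2$ tend to $w_1$ shows that their span contains every $(z_1-w_1)^4$. Thus $h_1=h_2=5$.
\end{proof}

The image of $\Z[u_0,\ldots,u_{2t-2}]$ in $H_t$ is a finitely generated torsion-free group. Fix a $\Z$-basis of it. This is a basis of $H_t$ in which multiplication by each $u_i$ is an integer matrix. In our algorithms $t$ is a constant, so these matrices are fixed in advance.

\subsection{Reduction to a Linear Test}

Choose each $a_i$ independently and uniformly from the \emph{multiset} of complex roots of $p_i$. Let $\nu(a)$ be the least degree of a monomial alive for $f$ at $a$, and put $\nu(a)=\infty$ if there is none.

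\begin{lemma}\label{lem:root}
If $f\notin I$ and $\deg f\le k$, then $\E[2^{-\nu(a)}]\ge2^{-k}$. Hence $\Pr[\nu(a)=j]\ge2^{j-k}/(k+1)$ for some $0\le j\le k$.
\end{lemma}

\begin{proof}
Replace $f$ by its nonzero remainder and use induction on $n$. For $n=0$ we have $\nu=0$. Otherwise, let $e<\deg p_n$ be the degree of $f$ in $x_n$, and let $f'$ be the coefficient of $x_n^e$. It is a nonzero remainder in $n-1$ variables, of degree at most $k-e$.

Fix $a'=(a_1,\ldots,a_{n-1})$. Suppose that $y^\beta$ is alive for $f'$ at $a'$ and has the least possible degree $\nu'$. The coefficient of $y^\beta$ in $f(a'+y,x_n)$ is a polynomial $q(x_n)$ of degree exactly $e$. Let $\omega$ be its order of vanishing at $a_n$. Call $a_n$ \emph{good} if $\omega<\mu_n$. In that case $y^\beta y_n^\omega$ is alive for $f$ at $a$.

Let $w$ be the sum of the multiplicities in $p_n$ of the roots that are not good. These roots account for at least $w$ of the $e$ zeros of $q$. So $w\le e$, and every good root has $\omega\le e-w$. Since $\deg p_n\ge w+1$, the root $a_n$ is good with probability
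\[
1-\frac{w}{\deg p_n}\ge\frac1{w+1}\ge2^{-w}.
\]
Therefore $\E_{a_n}[2^{-\nu(a)}]\ge2^{-w}\,2^{-\nu'-(e-w)}=2^{-\nu'-e}$. By induction $\E_{a'}[2^{-\nu'}]\ge2^{-(k-e)}$, which proves the first claim. The second follows because $\nu(a)\le k$ whenever it is finite.
\end{proof}

We now define a test for alive monomials of degree $j\ge1$. It combines color coding~\cite{AYZ95} with a product of small algebras, in the spirit of the block constructions of~\cite{Pra19}. Let $B=H_t^{\otimes m}$, and write $u^{(\kappa)}(z)$ for the copy of $u(z)$ in factor $\kappa\in[m]$. Fix distinct integers $z_{il}\in[nk]$ for $(i,l)\in[n]\times[k]$. Choose the following independently and uniformly:
\begin{itemize}
\item for each pair $(i,l)$, a color $\chi(i,l)\in[m]$ and a weight $\rho_{il}\in[2(j+m)]$;
\item linear functionals $\lambda_1,\ldots,\lambda_m$ on $H_t$ with coordinates in $[2(j+m)]$.
\end{itemize}
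Given multiplicities $1\le\mu_i\le k+1$, put
\[
b_i=\sum_{l=1}^{\mu_i-1}\rho_{il}\,u^{(\chi(i,l))}(z_{il}),\qquad
\Lambda=\lambda_1\otimes\cdots\otimes\lambda_m,\qquad
\Test(g)=\Lambda\big(g(b_1,\ldots,b_n)\big).
\]
Thus $\Test(g)$ is an integer linear combination of the coefficients of $g$, and it makes sense over any commutative ring. Let $\pi(j,m,t)$ be the probability that no bin receives more than $t$ balls when $j$ balls are thrown into $m$ bins.

\begin{lemma}\label{lem:test}
Let $g\in\C[y]$ be a form of degree $j$. If $g\in\ideal{y_1^{\mu_1},\ldots,y_n^{\mu_n}}$, then $\Test(g)=0$. Otherwise $\Test(g)\ne0$ with probability at least $\pi(j,m,t)/2$.
\end{lemma}

\begin{proof}
Each $b_i$ is a sum of $\mu_i-1$ commuting square-zero elements. So $b_i^{\mu_i}=0$, which gives the first claim.

For the second, let $y^\beta$ have coefficient $g_\beta\ne0$ in $g$, where $\beta_i<\mu_i$ for all $i$. Put $S=\{(i,l):l\le\beta_i\}$, a set of size $j$. Regard the weights as indeterminates. The coefficient of $\prod_{(i,l)\in S}\rho_{il}$ in $g(b)$ is
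\[
g_\beta\prod_i\beta_i!\prod_{(i,l)\in S}u^{(\chi(i,l))}(z_{il}).
\]
With probability $\pi(j,m,t)$, no color occurs more than $t$ times on $S$. By Lemma~\ref{lem:hankel}, the displayed element is then a tensor product of nonzero elements. In that case $\Test(g)$ is a nonzero polynomial of degree $j+m$ in the weights and the coordinates of the $\lambda_\kappa$. Now apply the Schwartz--Zippel lemma.
\end{proof}

Let $f_{a,j}(y)$ be the degree-$j$ part of $f(a+y)$. Put $V(a)=\Test(f_{a,j})$, using the multiplicities $\mu(a)$. For $j=0$, put $V(a)=f(a)$. The value $V(a)$ may lie in a number field of exponential degree. The next lemma, proved in Appendix~\ref{app:bits}, lets us avoid computing in that field.

\begin{lemma}\label{lem:bits}
Fix $t$ and an integer $D\ge1$, and let $m=O(k)$. Fix the colors, weights and functionals. There is a randomized procedure that samples $a$ and reports ``nonzero'' only if $V(a)\ne0$. It makes this report with probability at least $\frac12\Pr_a[V(a)\ne0]$. It takes polynomial time, apart from one computation of $\Test$ on a homogeneous circuit of polynomial size. That circuit is over a finite ring with polynomial-time arithmetic in which $D$ is invertible. If all roots are rational, the procedure does not use $L$.
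\end{lemma}

\begin{lemma}\label{lem:reduce}
Fix $t$, $D$ and $c\ge2$. Suppose that for each $j\ge1$ we have $m=O(j)$ and an explicit bound $0<\pi_j\le\pi(j,m,t)$. Suppose also that $\Test$ can be computed on homogeneous circuits of degree $j$, over any ring in which $D$ is invertible, with $O^*(\pi_jc^j)$ ring operations. Then membership can be decided in randomized time $O^*(c^k)$, with no error when $f\in I$. If computing $\Test$ takes polynomial space, so does the whole algorithm.
\end{lemma}

\begin{proof}
Put $\pi_0=1$. For each $0\le j\le k$, perform $\lceil8(k+1)2^{k-j}/\pi_j\rceil$ independent trials. In each trial, draw the test and run the procedure of Lemma~\ref{lem:bits}. Answer $f\notin I$ if some trial reports ``nonzero''.

If $f\in I$, no monomial is ever alive, so $V(a)$ is always zero. If $f\notin I$, take $j$ from Lemma~\ref{lem:root}. By Lemmas~\ref{lem:test} and~\ref{lem:bits}, each trial for this $j$ succeeds with probability at least $2^{j-k}\pi_j/(4(k+1))$. So some trial succeeds with probability at least $1-\eu^{-2}$. The total time is $\sum_jO^*(2^{k-j}c^j)=O^*(c^k)$.
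\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The algebra $B$ has $N=(2t-1)m$ generators $u_i^{(\kappa)}$, and each $b_i$ is a linear form in them. Store an element of $B$ as its coordinate vector. A generator acts on a single tensor factor. For fixed $t$, multiplication by a generator therefore takes $O(\dim B)$ ring operations.

\begin{lemma}\label{lem:eval}
Let $0<\delta\le1/2$, and let $M$ be the number of monomials of degree at most $\delta j$ in $N$ variables. If $g$ has a homogeneous circuit of degree $j$ and size $s$, then $\Test(g)$ can be computed with
\[
s^{\lceil\log_2(1/\delta)\rceil+1}\,M^2\,\dim B\cdot\poly(n,k,m)
\]
ring operations.
\end{lemma}

\begin{proof}
For a gate $v$, let $[v]$ be its value at $y=b$. Call $v$ \emph{small} if its degree is at most $\delta j$. First expand $[v]$ for every small gate as a polynomial in the $N$ generators, without using any relations of $B$. This takes $O(M^2)$ ring operations per gate.

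We give a recursive procedure that takes a gate $v$ and an element $\xi\in B$, and returns $[v]\xi$. If $v$ is small, multiply $\xi$ by each monomial in the expansion of $[v]$, one generator at a time, and add the results. This takes $O(Mj\dim B)$ operations. Otherwise, visit $v$ and the gates $w$ below it in topological order, and compute $[w]\xi$ for each:
\begin{itemize}
\item At a leaf, multiply $\xi$ by the linear form $b_i$.
\item At a sum gate, take a linear combination of vectors already computed.
\item At a product gate $w=w_1w_2$ with $\deg w_1\le\deg w_2$, the vector $[w_2]\xi$ is already known. Call the procedure on $w_1$ and this vector.
\end{itemize}
The last step is correct because $B$ is commutative and associative.

A call on $v$ makes at most $s$ further calls, each on a gate of degree at most $\frac12\deg v$. So the recursion has depth at most $\lceil\log_2(1/\delta)\rceil$. Run it on the output gate with $\xi=1$, and apply $\Lambda$ to the result.
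\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=\lceil j/t\rceil$, so that $N\le2j+2t$. The sum of $\delta^{\deg q}$ over all monomials $q$ in $N$ variables is $(1-\delta)^{-N}$. Hence
\[
M\le\delta^{-\delta j}(1-\delta)^{-2j-2t}.
\]
Adding balls cannot increase $\pi$. Considering $mt$ balls that split evenly, and using $t!\le\eu\sqrt t\,(t/\eu)^t$, we get
\[
\pi(j,m,t)\ge\frac{(mt)!}{(t!)^m\,m^{mt}}\ge(\eu\sqrt t)^{-m}=:\pi_j .
\]
By Lemma~\ref{lem:hankel}, $\dim B\le(8\gamma^t)^m$. Therefore $M^2\dim B/\pi_j=O(c^j)$ for fixed $t$ and $\delta$, where
\[
c=\gamma\cdot(8\eu\sqrt t)^{1/t}\cdot\delta^{-2\delta}(1-\delta)^{-4}.
\]
Choose $t$ large and $\delta=\Theta(\varepsilon^2)$ small, so that $c\le\gamma+\varepsilon$. Lemmas~\ref{lem:eval} and~\ref{lem:reduce}, with $D=1$, give the theorem. The exponent of $\sigma$ is $O(\log(1/\delta))=O(\log(1/\varepsilon))$.
\end{proof}

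\subsection{Proof of Theorem~\ref{thm:space}}

We now take $t=3$ and use the following result.

\begin{theorem}[Jelisiejew~\cite{Jel14}]\label{thm:jel}
Over an algebraically closed field of characteristic zero, every local Gorenstein algebra with Hilbert function $(1,5,5,1)$ is smoothable. That is, its point in the Hilbert scheme of $12$ points in $\mathbb A^5$ lies in the closure of the locus of $12$ distinct points.
\end{theorem}

\begin{lemma}\label{lem:twelve}
There are a number field $K$, an integer $h\ge0$, points $Q_1,\ldots,Q_{12}\in K[\eta]^5$, and weights $w_1^\lambda,\ldots,w_{12}^\lambda\in K[\eta]$ depending linearly on a functional $\lambda$ on $H_3$, such that
\[
\sum_{i=1}^{12}w_i^\lambda\,q(Q_i)\equiv\eta^h\lambda(q)\pmod{\eta^{h+1}}
\qquad\text{for all }q\in\Q[u_0,\ldots,u_4].
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hankel} and Theorem~\ref{thm:jel}, some curve in the Hilbert scheme over $\overline\Q$ passes through $H_3$ and has a reduced general member. Normalize the curve and complete it at a point above $H_3$. This gives a quotient $\mathcal H$ of $\overline\Q[[\eta]][u_0,\ldots,u_4]$ that is free of rank $12$ over $\overline\Q[[\eta]]$, with $\mathcal H/\eta\mathcal H=H_3\otimes\overline\Q$. After replacing $\eta$ by a suitable root of it, the reduced algebra $\mathcal H[1/\eta]$ splits as $\overline\Q((\eta))^{12}$.

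The twelve projections are evaluations at points $Q_i$. Their coordinates lie in $\overline\Q[[\eta]]$, because $\mathcal H$ is integral over that ring. The projections form a basis of the dual of $\mathcal H[1/\eta]$.

Lift a basis of the functionals on $H_3$ to $\overline\Q[[\eta]]$-linear functionals on $\mathcal H$. For $h$ large enough, $\eta^h$ times each lift is a combination of the projections with coefficients in $\overline\Q[[\eta]]$. This gives the congruence. It remains true after all series are truncated modulo $\eta^{h+1}$, and then only finitely many algebraic numbers occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
For every polynomial $q$ in the $5m$ generators of $B$,
\begin{equation}\label{eq:sum}
\sum_{i_1,\ldots,i_m\in[12]}\Big(\prod_{\kappa=1}^m w_{i_\kappa}^{\lambda_\kappa}\Big)\,q(Q_{i_1},\ldots,Q_{i_m})
\equiv\eta^{hm}\Lambda(q)\pmod{\eta^{hm+1}}.
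\end{equation}
Indeed, for a monomial $q$ the left side factors into $m$ sums of the kind in Lemma~\ref{lem:twelve}.

Write $K=\Q(\theta)$, where $\theta$ is an algebraic integer with minimal polynomial $\psi$. Let $D$ be a common denominator for the constants in Lemma~\ref{lem:twelve}. Then~\eqref{eq:sum} remains valid over any ring $R$ in which $D$ is invertible, when read in $R[\theta,\eta]/\ideal{\psi(\theta),\eta^{hm+1}}$. Take $q=g(b)$. Each summand needs one evaluation of the circuit over this ring, and the summands can be accumulated one at a time. So $\Test(g)$ can be computed with $O^*(12^m)$ operations in $R$ and polynomial space.

It remains to choose $m$. Put $v=\lceil j/909\rceil$ and $m=344v$. Throw $909v$ balls, and consider the event that exactly $2v$, $18v$, $81v$ and $243v$ bins receive $0$, $1$, $2$ and $3$ balls, respectively. This gives
\[
\pi(j,m,3)\ge\binom{m}{2v,\,18v,\,81v,\,243v}\frac{(909v)!}{2^{81v}\,6^{243v}\,m^{909v}} .
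\]
The four fractions of bins are $q_i=9^i/(172\cdot i!)$ for $0\le i\le3$. The multinomial coefficient is at least
\[
(m+1)^{-4}\prod_iq_i^{-mq_i}=(m+1)^{-4}\,172^m\,9^{-909v}\,2^{81v}\,6^{243v}.
\]
Together with $(909v)!\ge(909v/\eu)^{909v}$, this yields
\[
\pi(j,m,3)\ge\pi_j:=(m+1)^{-4}\,172^m\Big(\frac{101}{344\,\eu}\Big)^{909v}.
\]
Thus $12^m/\pi_j=O^*(c^j)$ with
\[
c=\frac{344\,\eu}{101}\Big(\frac3{43}\Big)^{344/909}=3.380\ldots<3.39 .
\]
Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\section{A Lower Bound for Algebras with Square-Zero Elements}\label{sec:lower}

We first treat square-zero elements that vary along a curve, and then find such a curve. Algebras in this section are commutative and unital.

\begin{lemma}\label{lem:pell}
Let $A$ be a finite-dimensional $\C$-algebra. Let $u$ be a holomorphic map from a disc to $A$ with $u(z)^2=0$ for all $z$. If some product $u(z_1)\cdots u(z_k)$ is nonzero, then $\dim A\ge P_k$.
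\end{lemma}

\begin{proof}
We use induction on $\dim A$. The cases $k\le1$ are immediate, so let $k\ge2$.

We begin with reductions that do not increase the dimension. Replace $A$ by the subalgebra generated by the values of $u$. These values generate a nilpotent ideal $\mathfrak m$. Since $P_k$ is increasing, we may take $k$ maximal, so that $\mathfrak m^{k+1}=0$. Pass to the graded algebra $\bigoplus_i\mathfrak m^i/\mathfrak m^{i+1}$. Then, for every $i$, factor out the elements of degree $i$ that annihilate the part of degree $k-i$. They span an ideal that is zero in degree $k$, so the hypotheses are preserved. Now every nonzero element of degree $i$ has a nonzero product with some $k-i$ values of $u$.

The function $u(z)u(w)$ is symmetric, is not identically zero, and vanishes for $z=w$. Write it as $(z-w)^ec(z,w)$, where $e\ge1$ and $c(z,z)\not\equiv0$. Symmetry gives $c(w,z)=(-1)^ec(z,w)$, so $e=2\mu$ is even. Choose $z$ with $u(z)\ne0$ and $c(z,z)\ne0$. Let $x=u(z)$, and let $y$ be the $\mu$-th derivative of $u$ at $z$. Differentiating and setting $w=z$ gives
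\[
x^2=0,\qquad xy=0,\qquad y^2=(-1)^\mu(2\mu)!\,c(z,z)\ne0 .
\]

The elements $x$ and $y^2$ have degrees one and two. So some product of $k-1$ values of $u$ is nonzero in $A/\Ann(x)$, and some product of $k-2$ values is nonzero in $A/\Ann(y^2)$. Both annihilators contain $x$, so both quotients are smaller than $A$. By induction,
\[
\dim xA\ge P_{k-1},\qquad\dim y^2A\ge P_{k-2}.
\]
Finally, $\Ann(x)$ contains both $xA$ and $yA$. Multiplication by $y$, restricted to $\Ann(x)$, therefore has $xA$ in its kernel and $y^2A$ in its image. Hence
\[
\dim A=\dim xA+\dim\Ann(x)\ge2\dim xA+\dim y^2A\ge P_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $D=\dim A<P_k$. The variety $\{a\in A:a^2=0\}$ is defined by $D$ quadratic equations. By B\'ezout's inequality~\cite{Hei83}, it has at most $2^D$ irreducible components. Since $n\ge k2^D$, some component $Y$ contains $a_i$ for $k$ distinct indices. So the product map $Y^k\to A$ is not identically zero.

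Let $\phi$ be a holomorphic chart of $Y$ at a smooth point, defined on a ball around the origin. Its image is Zariski dense in $Y$. Hence $\Phi(v_1,\ldots,v_k)=\prod_i\phi(v_i)$ is not identically zero. Choose $(w_1,\ldots,w_k)$ at which the lowest nonzero homogeneous Taylor term of $\Phi$ does not vanish. Choose also a polynomial map $w(z)$ with $w(i)=w_i$ for $i\in[k]$.

For small $\eta>0$, the map $u(z)=\phi(\eta\,w(z))$ is defined on the disc $|z|<k+1$ and satisfies $u(1)\cdots u(k)\ne0$. Lemma~\ref{lem:pell} gives $D\ge P_k$, a contradiction.
\end{proof}

The bounds on the dimension agree for $k\le3$. In particular, $\dim H_3=12=P_3$.

\section{Ideal Membership for Low Rank Polynomials}\label{sec:rank}

We remove the variables one at a time while working in a fixed space of dimension $N$. For membership we maintain a spanning set, following the identity test of Raz and Shpilka~\cite{RS05}.

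\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We may assume that the $\ell_i$ are linearly independent and that $\deg p_i\le d+1$. Write $(\ell_1,\ldots,\ell_r)=\sum_{i=1}^nx_iv_i$ with $v_i\in\F^r$. Then $f=F(\sum_ix_iv_i)$ for a polynomial $F$ in the $N$-dimensional space $\mathcal P=\F[z_1,\ldots,z_r]_{\le d}$. Composing $f$ with a right inverse of $(\ell_1,\ldots,\ell_r)$ lets us evaluate $F$.

\emph{Interpolation.} Choose distinct scalars $\xi_0,\ldots,\xi_d$, passing to an extension of degree $O(\log d)$ if $\F$ is too small. Evaluate $F$ at the $N$ points $(\xi_{\beta_1},\ldots,\xi_{\beta_r})$ with $|\beta|\le d$. The Newton coefficient of index $\beta$ is a divided difference involving only the indices $\beta'\le\beta$. So these coefficients can be computed, and then converted to the monomial basis, one coordinate at a time. This takes $N\cdot\poly(d,r)$ operations.

\emph{Removing one variable.} Define linear operators $T_{i,j}$ on $\mathcal P$ by
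\[
G(z+x_iv_i)\equiv\sum_{j<\deg p_i}(T_{i,j}G)(z)\,x_i^j\pmod{p_i(x_i)}.
\]
To apply them, substitute $z_l\mapsto z_l+v_{il}x_i$ for one $l$ at a time, and then divide by $p_i$. Every intermediate polynomial has at most $(d+1)N$ monomials, so the cost is $N\cdot\poly(d,r)$. Applying the definition for $i=1,\ldots,n$ and setting $z=0$ gives
\[
f\bmod I=\sum_{j_1,\ldots,j_n}\big(T_{n,j_n}\cdots T_{1,j_1}F\big)(0)\;x_1^{j_1}\cdots x_n^{j_n}.
\]

\emph{The two algorithms.} To evaluate the remainder at $\alpha$, apply the operators $\sum_j\alpha_i^jT_{i,j}$ to $F$ in turn, and read off the constant term. To test membership, put $U_0=\F F$ and $U_i=\sum_jT_{i,j}U_{i-1}$. A basis of $U_i$ is obtained from one of $U_{i-1}$ by Gaussian elimination on at most $(d+1)N$ vectors of length $N$. Then $f\in I$ exactly when every element of $U_n$ has constant term zero.

\emph{The lower bound.} Take $n=r$ and $\ell_i=x_i$. Put $e=\lfloor d/2r\rfloor+1$, $I=\ideal{x_1^e,\ldots,x_r^e}$ and $\alpha=(1,\ldots,1)$. Suppose that an algorithm makes fewer than $e^r$ evaluations on the input $f=0$. Some nonzero $G$ with all individual degrees less than $e$ vanishes at these points. Let $x^\beta$ be a monomial of $G$ of least degree, and put
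\[
f'=G\cdot\prod_ix_i^{e-1-\beta_i}.
\]
Then $\deg f'\le2r(e-1)\le d$, and $f'\bmod I$ is a nonzero multiple of $\prod_ix_i^{e-1}$. The algorithm cannot distinguish $f'$ from $0$, although the answers differ for both tasks.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:bits}}\label{app:bits}

For a fixed multiplicity vector $\mu$, let $W_\mu(x)$ be the result of applying $\Test$ to the part of $f(x+y)$ of degree $j$ in $y$. For $j=0$, let $W_\mu=f$. Then $W_\mu\in\Z[X]$ has degree at most $k$, and $V(a)=W_{\mu(a)}(a)$. By Fact~\ref{fact:hom}, evaluating $W_\mu$ at a point over a ring $R$ takes polynomially many ring operations and one computation of $\Test$ over $R$.

The sum of the absolute values of the coefficients of $W_\mu$ is at most $2^{L+\poly(n,k)}$, for three reasons:
\begin{itemize}
\item The corresponding sum for $f(x+y)$ is at most $(n+1)^k2^{L+k}$.
\item The coefficients of the linear forms $b_i$ have polynomial bit length.
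\item On any monomial in the generators, $|\Lambda|$ is at most $(C_t(j+m))^m$, where $C_t$ depends only on $t$.
\end{itemize}
Let $c_0$ be the absolute value of the product of the leading coefficients of the $p_i$. Every $c_0a_i$ is an algebraic integer, and hence so is $c_0^kV(a)$.

\subsubsection*{Rational roots}
In this case $c_0^kV(a)$ is an ordinary integer. The coefficients computed by the input circuit have at most $2^{\poly(\sigma)}$ bits, so this integer also has at most $2^{\poly(\sigma)}$ bits. If it is nonzero, it has at most that many prime factors. Choose a random prime $q\nmid c_0D$ with sufficiently many, but polynomially many, bits. Compute $V(a)$ in $\F_q$, and report ``nonzero'' if the result is nonzero. A nonzero value is detected with probability at least $1/2$.

\subsubsection*{Arbitrary roots}
We use the random-conjugate idea of Chen and Kao~\cite{CK97} and Bl\"omer~\cite{Blo98}. Consider a polydisc around the origin that contains every point within distance one, in the maximum norm, of a common zero. By the bounds above, we can compute $T=\poly(\sigma)$ such that, for every $\mu$, both $|c_0^kW_\mu|$ and the Lipschitz constant of $c_0^kW_\mu$ are at most $2^T$ on this polydisc.

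Let $\Gamma$ be the Galois group of the splitting field of the $p_i$. It preserves multiplicities, and hence the distribution of $a$. Moreover, $V(\tau a)=\tau V(a)$ for $\tau\in\Gamma$. If $V(a)\ne0$, then
\[
\prod_{\tau\in\Gamma}\big|c_0^kV(\tau a)\big|\ge1,
\]
because this is the absolute value of the norm of a nonzero algebraic integer. Each factor is at most $2^T$, so at least half of the factors are at least $2^{-T}$. Averaging over the orbits gives
\[
\Pr_a\big[\,|c_0^kV(a)|\ge2^{-T}\big]\ge\tfrac12\Pr_a[V(a)\ne0].
\]

Put $T'=2T+3$. Compute a point $\tilde a$ with coordinates in $2^{-T'}\Z[\sqrt{-1}]$, each within $2^{-2T-2}$ of the corresponding $a_i$. Then $c_0^kW_\mu(\tilde a)$, with $\mu=\mu(a)$, differs from $c_0^kV(a)$ by at most $2^{-T-2}$. Report ``nonzero'' exactly when $|c_0^kW_\mu(\tilde a)|\ge2^{-T-1}$. This never happens if $V(a)=0$, and it always happens if $|c_0^kV(a)|\ge2^{-T}$.

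Finally, $2^{kT'}W_\mu(\tilde a)$ is a Gaussian integer of polynomial bit length. We recover it exactly from one evaluation over $\Z[\sqrt{-1}]/\ideal{q^E}$, where $q$ is a fixed prime not dividing $2D$ and $E=\poly(\sigma)$ is large enough. \qed

\end{document}
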